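\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}
\theoremstyle{remark}
\newtheorem{Facts}[Lem]{Facts}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Col}{Col}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\PDe}{\mathrm{PD}_{\mathrm e}}
\newcommand{\PDz}{\mathrm{PD}^{\emptyset}}
\newcommand{\PDze}{\mathrm{PD}^{\emptyset}_{\mathrm e}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\pow}{\mathfrak P}
\newcommand{\rest}{\mathbin{\restriction}}

\begin{document}

\title{Pressing down on the nonstationary ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
From a measurable cardinal we obtain a model in which $\NS_{\aleph_2}$ is
nowhere precipitous, while nonempty wins the pressing down game of length
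$\aleph_1$ on every stationary subset of $E^{\aleph_2}_{\aleph_1}$. We also
show that some precipitous ideal has to survive: if $2^{<\kappa}\le\kappa^+$,
then a winning strategy for nonempty yields a precipitous ideal on $\kappa$.
The same argument answers a question of Welch without any hypothesis on
$2^\kappa$.
\end{abstract}

\maketitle

Kellner and Shelah~\cite{KS} constructed a nowhere precipitous normal ideal on
$\aleph_2$ on which nonempty wins the pressing down game, with empty moving
first. We get this for the nonstationary ideal on $E^{\aleph_2}_{\aleph_1}$,
and we examine their question of whether all precipitous ideals can be
destroyed as well. The games are recalled in Section~\ref{sec:def}.
Section~\ref{sec:results} states the theorems, compares them with earlier work
and says what remains open. Sections~\ref{sec:ideals} and~\ref{sec:ns} contain
the proofs and can be read independently.

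\section{Definitions}\label{sec:def}

Our conventions are as follows.
\begin{itemize}
\item $\kappa$ is regular and uncountable. An \emph{ideal} on a set of size
$\kappa$ is proper, is ${<}\kappa$-complete and contains all singletons.
Normality is assumed only where stated.
\item $I\rest S$ is the ideal generated by $I$ and the complement of the
positive set $S$. An ideal is \emph{$\mu$-saturated} if there are no $\mu$
positive sets whose pairwise intersections lie in the ideal.
\item $E^\kappa_\theta$ and $E^\kappa_{<\theta}$ are the sets of limit ordinals
below $\kappa$ of cofinality $\theta$ and less than $\theta$, respectively.
\item Stronger conditions are smaller. A poset is \emph{${<}\theta$-closed} if
every decreasing sequence of length less than $\theta$ has a lower bound.
\item A player \emph{wins} a game if he has a winning strategy for it.
\end{itemize}

The names of the games are those of~\cite{KS}.

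\begin{Def}
Let $I$ be a normal ideal on $\kappa$. In each round of a pressing down game,
empty plays a regressive function on $\kappa$. Nonempty answers with an
$I$-positive set on which this function is constant and which is contained in
all his earlier answers.
\begin{itemize}
\item $\PDz(I)$ has $\omega$ rounds. Nonempty wins a run if his answers have a
common element.
\item For regular uncountable $\theta\le\kappa$, the game $\PD(I)$ \emph{of
length $\theta$} has $\theta$ rounds. Nonempty wins a run if he can answer in
all of them.
\item In $\PDze(I)$ and $\PDe(I)$, empty opens with a positive set, and all
answers have to be subsets of it.
\end{itemize}
\end{Def}

\begin{Def}
Let $I$ be any ideal. In the \emph{ideal game} $\Id(I)$ the two players, empty
first, alternately choose the members of a decreasing $\omega$-sequence of
positive sets. Nonempty wins a run if these sets have a common element. The
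ideal $I$ is \emph{nowhere precipitous} if no $I\rest S$ is precipitous.
\end{Def}

\begin{Facts}\label{facts}
We will use the following.
\begin{enumerate}
\item $I$ is precipitous iff empty does not win $\Id(I)$
(\cite{GJM}, \cite[22.21]{Jech}).
\item If nonempty wins $\PDz(I)$, then $\kappa$ is measurable in an inner
model~\cite[Lemma~2.1]{KS}.
\item A successor cardinal $\kappa$ carries no $\kappa$-saturated ideal (Ulam).
An inaccessible $\kappa$ that carries a $\nu$-saturated ideal for some
$\nu<\kappa$ is measurable (Tarski). See~\cite[\S16]{Kanamori}.
\item Let $L[U]$ and $L[U']$ be inner models in which $U$ and $U'$ are normal
measures on $\kappa$ and $\kappa'>\kappa$, respectively. Then $L[U']$ is an
iterated ultrapower of $L[U]$ (Kunen, see~\cite[19.14]{Jech}).
\end{enumerate}
\end{Facts}

\section{The results}\label{sec:results}

The main theorem of Kellner and Shelah~\cite[Theorem~2.5]{KS} says that the
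following is equiconsistent with a measurable: nonempty wins $\PDe(I)$ of length
$\aleph_1$ for \emph{some} nowhere precipitous normal ideal $I$ on $\aleph_2$.
Their ideal is constructed for the purpose, and the bound of one measurable
comes from Gitik~\cite{Gitik08}.

For the nonstationary ideal, \cite{KPS} and~\cite{KS} separate the games only
when empty cannot choose the starting set. In the model
of~\cite[Corollary~5.8]{KS}, nonempty fails to win $\PDze(\NS_{\aleph_2}\rest S)$
for every stationary $S$. We remove this limitation.

\begin{Thm}\label{thm:ns}
Assume $V=L[U]$, where $U$ is a normal measure on $\kappa$, and let
$\theta<\kappa$ be regular and uncountable. There is a ${<}\theta$-closed forcing
extension in which GCH holds, $\kappa=\theta^+$, and
\begin{enumerate}
\item nonempty wins $\PDe(\NS_\kappa\rest E^\kappa_\theta)$ of length $\theta$,
\item $\NS_\kappa$ is nowhere precipitous.
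\end{enumerate}
In particular, the conjunction of (1) and (2) for $\theta=\aleph_1$ and
$\kappa=\aleph_2$ is equiconsistent with a measurable.
\end{Thm}

(The proof is in Section~\ref{sec:ns}. The lower bound is Fact~\ref{facts}(2).)

Neither the set nor the length in (1) can be increased. On $E^\kappa_\nu$ with
$\nu<\theta$, empty isolates a single point in $\nu$ rounds by asking for the
terms of a cofinal sequence. With an injection of $\kappa$ into $2^\theta$, he
isolates a point of any set in $\theta$ rounds.

The club shooting in the proof follows Magidor's method from~\cite{JMMP}.
Generic functions that can always be undercut are used to destroy
precipitousness in~\cite[Section~6]{KS}, and related examples are due to
Gitik~\cite{Gitik08,Gitik13}. Here the generic clubs themselves supply these
functions, and one iteration is run against all finite iterates of $U$ at once.

\subsection{Destroying all precipitous ideals}

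The strongest conceivable form of the theorem would have nonempty win while
\emph{no} ideal on $\aleph_2$ is precipitous. This possibility is raised
in~\cite[Section~2]{KS}. The obstacles mentioned there, from~\cite{Gitik10,FG},
assume that larger cardinals are absent. We rule it out from cardinal
arithmetic alone.

\begin{Thm}\label{thm:prec}
Assume that $I$ is a normal ideal on $\kappa$ and that nonempty wins $\PDz(I)$.
\begin{enumerate}
\item If $2^{<\kappa}\le\kappa^+$, then nonempty wins $\Id(J)$ for some ideal $J$
on $\kappa$. In particular, $J$ is precipitous.
\item Suppose in addition that $\kappa$ is a successor or inaccessible, and that
nonempty wins $\PD(I)$ of length $\theta$. Then $J$ can be chosen so that
$\pow(\kappa)/J$ has a ${<}\theta$-closed dense subset.
\item If $2^\kappa=\kappa^+$, then the ideal $J$ in (1) can be chosen normal and
with $J\supseteq I$.
\end{enumerate}
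\end{Thm}

(See~\ref{thm:systems} and the paragraph after its proof.) The ideals
of~\cite{Gitik08,KS} are obtained from intersections of normal measures. By~(3),
some construction of this kind is unavoidable:

\begin{Cor}\label{cor:char}
Assume $2^\kappa=\kappa^+$, and let $I$ be normal. Then nonempty wins $\PDze(I)$
iff $I$ is an intersection of normal ideals $J$ for which nonempty wins $\Id(J)$.
\end{Cor}

The closest earlier result concerns the \emph{Welch game} on an inaccessible
$\kappa$. In each round, player~I plays a ${<}\kappa$-complete subalgebra of
$\pow(\kappa)$ of size $\kappa$ that contains his earlier moves. Player~II plays a
uniform ${<}\kappa$-complete ultrafilter on it that contains her earlier moves.
She wins a run if she can always move. Welch asked whether a winning strategy
for~II in the game of length $\omega_1$ implies that there is a precipitous ideal.

Foreman, Magidor and Zeman~\cite{FMZ} proved that it does if $2^\kappa=\kappa^+$,
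and their ideal is normal. Two-cardinal versions are in~\cite{BG,BW}. If
normality is not required, no assumption on $2^\kappa$ is needed:

\begin{Thm}\label{thm:welch}
Let $\kappa$ be inaccessible. If II wins the Welch game of length $\omega+1$, then
$\kappa$ carries a precipitous ideal. If she wins the game of regular uncountable
length $\theta\le\kappa$, then $\pow(\kappa)/J$ has a ${<}\theta$-closed dense
subset for some ideal $J$ on $\kappa$.
\end{Thm}

Our Lemma~\ref{lem:tree} is the tree construction of~\cite{FMZ} in an abstract
form, and Theorem~\ref{thm:prec}(3) needs little else. The new step is
Lemma~\ref{lem:product}. It uses Fubini products of strategies to produce
antichains of size $2^\kappa$, however large $2^\kappa$ is.

Two cases remain open. We do not know whether Theorem~\ref{thm:prec}(1) holds
in ZFC. A counterexample at $\aleph_2$ would need $2^{\aleph_1}\ge\aleph_4$. Nor do
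we know whether all \emph{normal} precipitous ideals on $\aleph_2$ can be
destroyed while nonempty still wins. This would need $2^{\aleph_2}\ge\aleph_4$.

\section{From strategies to ideals}\label{sec:ideals}

We first isolate what is needed from a strategy. In this section $Y$ and $Z$ are
sets of size $\kappa$.

\begin{Def}
A \emph{system} on $Z$ is a nonempty poset $P$ together with sets
$A(p)\subseteq Z$ for $p\in P$, such that:
\begin{itemize}
\item[(S1)] $|A(p)|=\kappa$, and $q\le p$ implies $A(q)\subseteq A(p)$.
\item[(S2)] If $p\in P$, $\nu<\kappa$ and $f:Z\to\nu$, then $f$ is constant on
$A(q)$ for some $q\le p$.
\item[(S3)] $\bigcap_{n}A(p_n)\ne\emptyset$ whenever $p_0\ge p_1\ge\cdots$.
\end{itemize}
The system is \emph{normal} if $Z=\kappa$ and (S2) also holds for regressive $f$.
We set
\[
I_p=\{X\subseteq Z:\ \text{there is no }q\le p\text{ with }A(q)\subseteq X\}.
\]
\end{Def}

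By (S1) and (S2), $I_p$ is an ideal containing $Z\setminus A(p)$, and it is normal
if the system is normal. If $q\le p$, then $I_q\supseteq I_p$.

\begin{Lem}\label{lem:examples}
\begin{enumerate}
\item If nonempty wins $\PDz(I)$, then there is a normal system on $\kappa$ in
which every $A(p)$ is $I$-positive. If he wins $\PD(I)$ of length $\theta$, then
there is such a system that is ${<}\theta$-closed.
\item If $\kappa$ is inaccessible and II wins the Welch game of length $\omega+1$,
then there is a system on $\kappa$. If she wins the game of regular uncountable
length $\theta\le\kappa$, then there is a ${<}\theta$-closed one.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Let $P$ consist of the positions, with empty to move, in which nonempty has
followed his strategy. We take finite positions in the first case, and positions
of length ${<}\theta$ in the second. Order them by extension, and let $A(p)$ be
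the intersection of nonempty's moves (this is $\kappa$ for the empty position).

Since the strategy is winning, (S1), (S3) and the closure hold. Empty can play
any regressive function next. This also gives (S2): given $f:\kappa\to\nu$, he
first cuts away the bounded set $\nu+1$, and $f$ is regressive on the rest.

(2) The conditions are the pairs $(p,A)$, where $p$ is a position according to
the strategy, of finite length or of length ${<}\theta$ respectively, that ends
with an ultrafilter containing $A$. We put $(q,B)\le(p,A)$ if $q$ extends $p$ and
$B\subseteq A$. The set attached to $(p,A)$ is $A$.

As $\kappa^{<\kappa}=\kappa$, player~I can include any $\kappa$ sets in his next
algebra. Including the fibres of $f$ gives (S2). After a decreasing sequence
$(p_i,A_i)$ of length $\omega$, or of length ${<}\theta$, one more round can be
played. The ultrafilter of that round contains $\bigcap_iA_i$. This gives (S3)
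and the closure.
\end{proof}

If some $I_p$ is saturated, then it is already the ideal we want.

\begin{Lem}\label{lem:sat}
Assume that $I_p$ is $\kappa$-saturated, or that the system is normal and $I_p$ is
$\kappa^+$-saturated. Then nonempty wins $\Id(I_p)$.
\end{Lem}

\begin{proof}
Fix $q\le p$. Take a maximal family of sets in $I_q\setminus I_p$ with pairwise
intersections in $I_p$. Let $Y_q$ be its union in the first case, and its diagonal
union in the second. Then $Y_q\in I_q$, so $B_q=A(q)\setminus Y_q$ is
$I_q$-positive, and hence $I_p$-positive. By maximality, every $I_p$-positive
subset of $B_q$ is $I_q$-positive.

Set $q_{-1}=p$. Inductively, empty's $n$-th move $X_n$ is $I_{q_{n-1}}$-positive.
Nonempty picks $q_n\le q_{n-1}$ with $A(q_n)\subseteq X_n$ and answers $B_{q_n}$.
Then $\bigcap_nX_n\supseteq\bigcap_nA(q_n)\ne\emptyset$.
\end{proof}

\begin{Def}
A system is \emph{$\mu$-splitting} if no $I_p$ is $\mu$-saturated. Equivalently,
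every $p$ has extensions $p_\xi$ $(\xi<\mu)$ with
$A(p_\xi)\cap A(p_\eta)\in I_p$ for $\xi\ne\eta$.
\end{Def}

\begin{Lem}\label{lem:tree}
Let $P$ be a $2^\kappa$-splitting, ${<}\theta$-closed system on $Z$, where
$\theta\le\kappa$ is regular. (For $\theta=\omega$ the closure is automatic.) Then
there is an ideal $J$ on $Z$ such that
\begin{itemize}
\item nonempty wins $\Id(J)$,
\item $\pow(Z)/J$ has a dense subset isomorphic to the tree $(2^\kappa)^{<\theta}$,
\item every $J$-positive set includes some $A(p)$, and $J$ is normal if $P$ is.
\end{itemize}
\end{Lem}

\begin{proof}
Let $(f_\xi)_{\xi<2^\kappa}$ list the functions occurring in (S2), including the
regressive ones if $P$ is normal. Let $T=(2^\kappa)^{<\theta}$, with longer
sequences stronger. We choose $p_t\in P$ for $t\in T$, decreasing along branches.
At limits we take lower bounds. Given $p_t$, we take $2^\kappa$ extensions that
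witness splitting, and strengthen the $\xi$-th one to a condition
$p_{t^\frown\xi}$ such that $f_\xi$ is constant on $A(p_{t^\frown\xi})$.

With the sets $B_t=A(p_t)$, the tree $T$ is itself a system, and it is normal if
$P$ is. Let $J$ be the ideal of its root. So a set is $J$-positive iff it includes
some $B_t$. We claim:
\begin{equation}\label{eq:comp}
\text{If }B_u\subseteq B_s,\text{ then }u\text{ and }s\text{ are comparable.}
\end{equation}
Otherwise $u\supseteq t^\frown\xi$ and $s\supseteq t^\frown\eta$ for some $t$ and
some $\xi\neq\eta$. Then
$A(p_u)\subseteq B_{t^\frown\xi}\cap B_{t^\frown\eta}\in I_{p_t}$, which is
impossible as $p_u\le p_t$.

Nonempty plays $\Id(J)$ as follows. Let $t_{-1}$ be the root. Given empty's move
$X_n$, he picks $u$ with $B_u\subseteq X_n$. By~\eqref{eq:comp}, $u$ is comparable
with $t_{n-1}$. He lets $t_n$ be the longer of the two and answers $B_{t_n}$. This
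wins by (S3).

If $s$ and $t$ are incomparable, then $B_s\cap B_t\in J$. For if
$B_u\subseteq B_s\cap B_t$, then by~\eqref{eq:comp} any sufficiently long
extension of $u$ extends both $s$ and $t$. Now if $s$ does not extend $t$, then
some extension of $s$ is incomparable with $t$, and so $B_s\setminus B_t\notin J$.
Hence $t\mapsto[B_t]$ is an order embedding with dense range.
\end{proof}

It remains to obtain $2^\kappa$-splitting. Let $P$ be a system on $\kappa$ and $Q$
a system on $Y$. The poset $P\otimes Q$ consists of the pairs $(p,h)$ with
$p\in P$ and $h:\kappa\to Q$, ordered coordinatewise and pointwise. We set
\[
A(p,h)=\{(\alpha,y):\ \alpha\in A(p)\text{ and }y\in A(h(\alpha))\}.
\]
Two functions on $\kappa$ are \emph{eventually different} if they agree only on a
bounded set.

\begin{Lem}\label{lem:product}
$P\otimes Q$ is a system on $\kappa\times Y$, and it is ${<}\theta$-closed if $P$
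and $Q$ are. Let $\mathcal G$ be a family of pairwise eventually different
functions on $\kappa$. If $Q$ is $|\{g(\alpha):g\in\mathcal G\}|$-splitting for
every $\alpha<\kappa$, then $P\otimes Q$ is $|\mathcal G|$-splitting.
\end{Lem}

\begin{proof}
(S1) and the closure are clear. For (S2), let $(p,h)$ and
$f:\kappa\times Y\to\nu$ be given. Choose $h'(\alpha)\le h(\alpha)$ such that
$f(\alpha,\cdot)$ has a constant value $\bar f(\alpha)$ on $A(h'(\alpha))$. Then
choose $q\le p$ such that $\bar f$ is constant on $A(q)$. For (S3), given a
decreasing sequence $(p_n,h_n)$, first pick $\alpha\in\bigcap_nA(p_n)$ and then
$y\in\bigcap_nA(h_n(\alpha))$.

Now fix $(p,h)$. For each $\alpha$ choose extensions $q^\alpha_x$ of $h(\alpha)$
that witness splitting, indexed by $x\in\{g(\alpha):g\in\mathcal G\}$. For
$g\in\mathcal G$ set $h_g(\alpha)=q^\alpha_{g(\alpha)}$. Suppose that $g\ne g'$,
and that some $(q,h')\le(p,h)$ satisfies
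$A(q,h')\subseteq A(p,h_g)\cap A(p,h_{g'})$. Since $A(q)$ is unbounded, it
contains an $\alpha$ with $g(\alpha)\ne g'(\alpha)$. Then
\[
A(h'(\alpha))\subseteq A(q^\alpha_{g(\alpha)})\cap A(q^\alpha_{g'(\alpha)})
\in I_{h(\alpha)},
\]
contradicting $h'(\alpha)\le h(\alpha)$. So the conditions $(p,h_g)$ witness
splitting.
\end{proof}

\begin{Thm}\label{thm:systems}
Let $P$ be a system on $\kappa$.
\begin{enumerate}
\item If there are $2^{<\kappa}$ pairwise eventually different functions from
$\kappa$ to $\kappa$, then nonempty wins $\Id(J)$ for some ideal $J$ on $\kappa$.
\item If moreover $\kappa$ is a successor or inaccessible, and $P$ is
${<}\theta$-closed for some regular $\theta\le\kappa$, then $J$ can be chosen so
that $\pow(\kappa)/J$ has a ${<}\theta$-closed dense subset.
\item If $P$ is normal and $2^\kappa=\kappa^+$, then nonempty wins $\Id(J)$ for a
normal ideal $J$ such that every $J$-positive set includes some $A(p)$.
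\end{enumerate}
\end{Thm}

\begin{proof}
Let $\mathcal G_0$ consist of the functions $\alpha\mapsto X\cap\alpha$ for
$X\subseteq\kappa$. These $2^\kappa$ functions are pairwise eventually different,
and they take $2^{|\alpha|}\le2^{<\kappa}$ values at $\alpha$.

(1) By Lemma~\ref{lem:sat} we may assume that $P$ is $\kappa$-splitting. By the
hypothesis and Lemma~\ref{lem:product}, $P\otimes P$ is $2^{<\kappa}$-splitting.
Applying that lemma again, with $\mathcal G_0$, we see that
$P\otimes(P\otimes P)$ is $2^\kappa$-splitting. Lemma~\ref{lem:tree} gives an ideal
on $\kappa^3$, which we move to $\kappa$ by a bijection.

(2) If $\kappa$ is a successor, then $P$ is $\kappa$-splitting by
Fact~\ref{facts}(3), and the argument for (1) gives the dense subset. If $\kappa$
is measurable, let $J$ be the dual of a measure. If $\kappa$ is inaccessible but
not measurable, then $P$ is $\nu$-splitting for all $\nu<\kappa$ by
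Fact~\ref{facts}(3). So $\mathcal G_0$ shows that $P\otimes P$ is
$2^\kappa$-splitting, and Lemma~\ref{lem:tree} applies.

(3) Either some $I_p$ is $\kappa^+$-saturated and Lemma~\ref{lem:sat} applies, or
$P$ is $2^\kappa$-splitting and Lemma~\ref{lem:tree} applies.
\end{proof}

Since $\kappa$ is regular, there are always $\kappa^+$ pairwise eventually
different functions from $\kappa$ to $\kappa$. So the hypothesis of (1) holds if
$2^{<\kappa}\le\kappa^+$, and in particular if $\kappa$ is inaccessible.
Theorems~\ref{thm:prec} and~\ref{thm:welch} now follow from
Lemma~\ref{lem:examples}. In Theorem~\ref{thm:prec}(3) we have $J\supseteq I$
because all the sets $A(p)$ are $I$-positive.

\begin{proof}[Proof of Corollary~\ref{cor:char}]
Assume that nonempty wins $\PDze(I)$. For each positive $S$ he wins
$\PDz(I\rest S)$, so Theorem~\ref{thm:prec}(3) gives a suitable
$J_S\supseteq I\rest S$. As $S\notin J_S$, we have $I=\bigcap_SJ_S$.

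Conversely, given empty's opening set $S$, nonempty picks one of the ideals $J$
with $S\notin J$. In each round he uses normality to find a $J$-positive subset of
the current set on which empty's function is constant. He treats this subset as a
move of empty in $\Id(J)$ and answers by his strategy for that game.
\end{proof}

\section{$\PDe$ for the nonstationary ideal}\label{sec:ns}

We now prove Theorem~\ref{thm:ns}. So assume $V=L[U]$, and recall that GCH holds.

After a Levy collapse we shoot $\kappa^+$ clubs $C_b$, so that every surviving
stationary subset of $E^\kappa_\theta$ belongs to an ultrafilter added by
${<}\theta$-closed forcing. This gives nonempty his strategy. The embeddings
behind these ultrafilters all leave a long gap above $\kappa$ in $j(C_b)$. Passing
to the next iterate of $U$ lengthens the old gaps, so that a new club can be given
a shorter one. This destroys precipitousness.

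\subsection{The embeddings}

For a set $D$ of ordinals, let $\Col(D)$ consist of the functions $p$ with
$\dom(p)\in[D]^{<\theta}$ and $\emptyset\ne p(\beta)\in\beta^{<\theta}$, ordered by
coordinatewise extension. Outside $\dom(p)$ we read $p(\beta)$ as $\emptyset$.
Decreasing sequences of length ${<}\theta$ have infima.

Let $G$ be generic for the Levy collapse $\Col([\theta,\kappa))$, and set
$V_1=V[G]$. In $V_1$, GCH holds and $\kappa=\theta^+$. Let
$E=(E^\kappa_\theta)^{V_1}$.

Let $j_n:V\to M_n$ be the $n$-th iterated ultrapower by $U$, for
$1\le n<\omega$. Set $\kappa_n=j_n(\kappa)$ and $L_n=\Col([\kappa,\kappa_n))$. The
following facts are standard.
\begin{itemize}
\item $\kappa^+<\kappa_1<\kappa_2<\cdots$, and $j_n(\kappa^+)=\sup j_n''\kappa^+$.
\item $M_n[G]$ is closed under $\kappa$-sequences in $V_1$. All the models
$M_n[G]$ have the same sets of rank ${<}\kappa_1$.
\item If $K\subseteq L_n$ is generic over $V_1$, then $j_n$ lifts to
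$j:V_1\to N=M_n[G][K]$, and $N$ is closed under ${<}\theta$-sequences in $V_1[K]$.
\end{itemize}
Whenever $n$ and $K$ are given, $j$ and $N$ have this meaning.

The ultrapower map from $M_1$ to $M_2$ sends the $(n-1)$-st iterate of $M_1$ to the
$(n-1)$-st iterate of $M_2$, and it commutes with the iteration maps. Its
restriction to $M_n$ lifts through the small forcing that adds $G$. This gives an
elementary embedding
\begin{equation}\label{eq:k}
k:M_n[G]\to M_{n+1}[G]\quad\text{with}\quad
\operatorname{crit}(k)=\kappa_1,\quad k(\kappa_1)=\kappa_2,\quad
k\circ j_n=j_{n+1}.
\end{equation}

\subsection{The iteration and its projection}

Work in $V_1$. Let $\mathcal P$ be the set of functions $r$ with
$\dom(r)\in[\kappa^+]^{<\kappa}$ whose values are nonempty closed bounded subsets
of $\kappa$. We read $r(b)$ as $\emptyset$ outside $\dom(r)$, and order
$\mathcal P$ by coordinatewise end extension. The set $\mathcal P$ belongs to
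$M_1[G]$ and has size $\kappa^+$ there. Fix a surjection $e:\kappa^+\to\mathcal P$
in $M_1[G]$.

By recursion we define posets $R_a\subseteq\mathcal P$ for $a\le\kappa^+$, and
$R_a$-names $\dot X_a$ for subsets of $\kappa$ for $a<\kappa^+$. We put $r\in R_a$
iff $\dom(r)\subseteq a$ and, for all $b\in\dom(r)$,
\[
r\rest b\in R_b\quad\text{and}\quad
r\rest b\Vdash_{R_b}r(b)\cap E\subseteq\dot X_b.
\]
Set $R=R_{\kappa^+}$. The names are chosen in Definition~\ref{def:X}. The
following holds for any choice of them.
\begin{itemize}
\item For $b\le a$, $R_b$ is a complete subforcing of $R_a$, via restriction.
\item A decreasing sequence of length ${<}\theta$ has an infimum. We take the
closure of the union in each coordinate. A point added by closing has cofinality
${<}\theta$, so it is not in $E$.
\item $R_a$ is $\kappa^+$-cc. This follows from the $\Delta$-system lemma, since
conditions that agree on their common domain are compatible.
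\item For $a<\kappa^+$, the sequence $(R_b)_{b\le a}$ has hereditary size
${\le}\kappa$, and so belongs to every $M_n[G]$.
\item For $b<a$, the union of the $b$-th coordinates of a generic filter on $R_a$
is a club $C_b\subseteq\kappa$ with $C_b\cap E\subseteq X_b$.
\end{itemize}

We need a projection from $L_n$ onto $R$ whose proper initial parts lie in
$M_n[G]$. For $r\in R_a$ and $s\in\mathcal P$, define $r\oplus s$ by recursion on
$b<a$. Let $r'$ be the part already defined below $b$. We put
$(r\oplus s)(b)=s(b)$ if $b\in\dom(s)$, the set $s(b)$ end-extends $r(b)$, and
$r'\cup\{(b,s(b))\}\in R_{b+1}$. Otherwise we keep $r(b)$. Then
$r\oplus s\in R_a$ and $r\oplus s\le r$. If $s\in R_a$ and $s\le r$, then
$r\oplus s=s$.

For $t\in(\kappa^+)^{<\theta}$ define $\pi_a(t)\in R_a$ by
\[
\pi_a(\emptyset)=\emptyset,\qquad \pi_a(t^\frown\xi)=\pi_a(t)\oplus e(\xi),
\]
taking infima at limits. Then $\pi_b(t)=\pi_a(t)\rest b$ for $b\le a$. For
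$a<\kappa^+$, the map $\pi_a$ is computed from $e$ and $(R_b)_{b\le a}$. So it
belongs to every $M_n[G]$, and it has rank ${<}\kappa_1$.

For $p\in L_n$ we write $\pi_a(p)$ for $\pi_a(p(\kappa^+))$, and we write $\pi$ for
$\pi_{\kappa^+}$. The map $\pi_a:L_n\to R_a$ preserves the order and the infima of
decreasing sequences of length ${<}\theta$. If $r\le\pi_a(p)$, then appending an
$e$-index of $r$ to $p(\kappa^+)$ gives some $q\le p$ with $\pi_a(q)=r$. So $\pi_a$
is a projection.

Consequently, a $V_1$-generic $K\subseteq L_n$ induces $V_1$-generic filters
$H_a\subseteq R_a$ that cohere, and clubs $C_b$. For $a<\kappa^+$, both $H_a$ and
$(C_b)_{b<a}$ belong to $N$.

\subsection{Master conditions}

Let $n\ge2$, let $K\subseteq L_n$ be generic over $V_1$, and let $a<\kappa^+$.

\begin{Def}
For $\kappa<\gamma<\kappa_n$, let $Q_a(\gamma)$ be the set of $m\in j(R_a)$ such
that for all $b<a$,
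\[
m(j(b))\cap\gamma=C_b\cup\{\kappa\}\quad\text{and}\quad\max m(j(b))\ge\gamma.
\]
We write $Q_a$ for $Q_a(\kappa_1)$.
\end{Def}

Since $j\rest a\in M_n$, the set $Q_a(\gamma)$ is in $N$. It is open in $j(R_a)$,
and $Q_a(\kappa_2)\subseteq Q_a$ if $n\ge3$. For $r\in R_a$ we have
$j(r)=\{(j(b),r(b)):b\in\dom(r)\}$. Therefore
\begin{equation}\label{eq:master}
m\le j(r)\quad\text{for all }m\in Q_a\text{ and }r\in H_a.
\end{equation}

All of this depends only on the iteration up to $a$, so we can use it to choose
$\dot X_a$. A nice name for a subset of $\kappa$ is coded by an element of
$[\kappa\times\mathcal P]^{\le\kappa}$. Fix in advance a list
$(r_a,\dot S_a)_{a<\kappa^+}$ in which every member of
$\mathcal P\times[\kappa\times\mathcal P]^{\le\kappa}$ occurs unboundedly often.

\begin{Def}\label{def:X}
Stage $a$ is \emph{active} if $r_a\in R_a$, $\dot S_a$ is an $R_a$-name, and for
every $n\ge2$ the poset $L_n$ forces:
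\begin{quote}
if $r_a\in H_a$, then every $m\in Q_a$ forces over $N$ that
$\kappa\notin j(\dot S_a)$.
\end{quote}
If $a$ is active, let $\dot X_a$ name $\kappa\setminus\dot S_a$ if $r_a$ is in the
generic filter, and $\kappa$ otherwise. If $a$ is not active, let $\dot X_a$ name
$\kappa$.
\end{Def}

This completes the definition of $R$.

\begin{Lem}\label{lem:ext}
Let $n\ge2$, let $K\subseteq L_n$ be generic over $V_1$, and let $m\in Q_a$.
\begin{enumerate}
\item $m$ forces $\kappa\in j(\dot X_a)$.
\item For $a\le c<\kappa^+$, the set $Q_c$ contains
\[
m^c=m\cup\{(j(b),\,C_b\cup\{\kappa,\kappa_1+1\}):\ a\le b<c\}.
\]
\end{enumerate}
In particular, every $Q_c$ is nonempty, as $Q_0=\{\emptyset\}$.
\end{Lem}

\begin{proof}
(1) If $a$ is active and $r_a\in H_a$, use~\eqref{eq:master} and the definition of
active. In all other cases some $r\in H_a$ forces $\dot X_a=\kappa$, and
$m\le j(r)$.

(2) We use induction on $c$. The function $m^c$ is in $N$, and its domain has size
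${<}\kappa_n$ there. Its values are closed and bounded in $\kappa_n$, because
$n\ge2$. So it suffices to check the requirement of the iteration at each
coordinate $j(b)$ with $a\le b<c$.

The restriction of $m^c$ to $j(b)$ is $m^b$, which is in $Q_b$ by induction. A
point of $j(E)$ in $m^c(j(b))$ is either $\kappa$ or some $\alpha\in C_b\cap E$.
By~(1), $m^b$ forces $\kappa\in j(\dot X_b)$. For $\alpha\in C_b\cap E$, some
$r\in H_b$ forces $\alpha\in\dot X_b$. So $m^b\le j(r)$ forces
$\alpha\in j(\dot X_b)$.
\end{proof}

\begin{Lem}
$R$ adds no $\theta$-sequences of ordinals.
\end{Lem}

\begin{proof}
By the chain condition it is enough to consider $R_a$ for $a<\kappa^+$. Let
$r\in R_a$, and let $D_i$ $(i<\theta)$ be dense open subsets of $R_a$. Take a
generic $K\subseteq L_2$ with $r\in H_a$, and take $m\in Q_a$.
By~\eqref{eq:master}, $m\le j(r)$ and $m\in j(D_i)$ for all $i<\theta$. As
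$\theta<\kappa$, elementarity gives a condition below $r$ in
$\bigcap_{i<\theta}D_i$.
\end{proof}

Let $H\subseteq R$ be generic over $V_1$, and set $W=V_1[H]$. This is the model for
Theorem~\ref{thm:ns}. It is a ${<}\theta$-closed extension of $V$. It has the same
cofinalities as $V_1$, and it satisfies GCH because $R$ is $\kappa^+$-cc of size
$\kappa^+$. In particular, $\kappa=\theta^+$ and $E=E^\kappa_\theta$ in $W$.

\subsection{Nonempty winning}

In $W$, let $L_n/H=\{p\in L_n:\pi(p)\in H\}$ for $n\ge2$. A $W$-generic filter $K$
on this poset is $V_1$-generic for $L_n$ and induces $H$. So $W[K]=V_1[K]$. In this
model let $Q=\bigcup_{a<\kappa^+}Q_a$, with the order of $j(R)$. Set
\[
\mathbb B_n=(L_n/H)*\dot Q.
\]

\begin{Lem}\label{lem:lift}
$\mathbb B_n$ is ${<}\theta$-closed in $W$. It forces that $j$ lifts to
$j:W\to N[H^*]$, where $H^*$ is the filter on $j(R)$ generated by the $Q$-generic
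filter.
\end{Lem}

\begin{proof}
A decreasing sequence $(p_i)$ of length ${<}\theta$ in $L_n/H$ belongs to $V_1$.
Its infimum is projected to the infimum of the $\pi(p_i)$, which is in $H$ by
genericity. So $L_n/H$ is ${<}\theta$-closed. A decreasing sequence of length
${<}\theta$ of conditions $m_i\in Q_{a_i}$ belongs to $N$, and its infimum in
$j(R)$ is in $Q_{\sup a_i}$. So $Q$ is ${<}\theta$-closed as well.

Let $\mathcal A\in N$ be a maximal antichain of $j(R)$. By the chain condition and
the continuity of $j$ at $\kappa^+$, we have $\mathcal A\subseteq j(R_a)$ for some
$a<\kappa^+$. By Lemma~\ref{lem:ext}, any condition of $Q$ can be extended into
$Q_c$ for some $c\ge a$. It can then be extended, within $j(R_c)$, below a member
of $\mathcal A$. The result is still in $Q_c$, as this set is open. Hence $H^*$ is
generic over $N$. Similarly, \eqref{eq:master} gives $j''H\subseteq H^*$.
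\end{proof}

Every club $C\in W$ satisfies $\kappa\in j(C)$. So for $S\subseteq\kappa$ in $W$:
\begin{equation}\label{eq:stat}
\text{If a condition of some }\mathbb B_n\text{ forces }\kappa\in j(S),
\text{ then }S\text{ is stationary.}
\end{equation}
The bookkeeping provides the converse for subsets of $E$.

\begin{Lem}\label{lem:pos}
In $W$, let $S\subseteq E$ be stationary, and let $b<\kappa^+$. There are
$n\ge2$, an ordinal $a$ with $b<a<\kappa^+$, an $R_a$-name $\dot S$ for $S$, and
$p\in L_n/H$ such that in $V_1$
\begin{equation}\label{eq:pos}
p\Vdash_{L_n}\text{``some }m\in Q_a\text{ forces }\kappa\in j(\dot S)\text{''}.
\end{equation}
In particular, a condition of $\mathbb B_n$ forces $\kappa\in j(S)$.
\end{Lem}

\begin{proof}
Let $\dot S$ be a nice name for $S$, and let $r\in H$ force that $\dot S$ is a
stationary subset of $E$. Given $r'\le r$, choose $a>b$ with
$(r_a,\dot S_a)=(r',\dot S)$, so large that $r'\in R_a$ and $\dot S$ is an
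$R_a$-name. Stage $a$ is not active, since otherwise $r'$ would force that $C_a$
is disjoint from $\dot S$.

So there are $n\geq 2$ and $p\in L_n$ such that $\pi_a(p)\le r'$ and $p$ forces
that some member of $Q_a$ does not force $\kappa\notin j(\dot S)$. As $Q_a$ is
open, \eqref{eq:pos} holds. Also $\pi(p)\le\pi_a(p)\le r'$. Thus the conditions
$\pi(p)$ obtained in this way are dense below $r$, and one of them is in $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ns}(1)]
Let $S$ be the intersection of empty's opening set with $E$. Nonempty fixes $n$ and
a condition of $\mathbb B_n$ that forces $\kappa\in j(S)$. During the run he builds
a decreasing sequence of conditions $d_i$ below it, where $d_i$ forces
$\kappa\in j(S_i)$ for his $i$-th answer $S_i$.

In round $i<\theta$, Lemma~\ref{lem:lift} gives a lower bound of the conditions
chosen so far. As $i<\kappa$, it forces $\kappa\in j(T)$, where
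$T=S\cap\bigcap_{l<i}S_l$. If empty plays $f$, nonempty extends this lower bound to
some $d_i$ that forces $j(f)(\kappa)=\beta$ for some $\beta<\kappa$. He answers
$S_i=T\cap f^{-1}(\beta)$, which is stationary by~\eqref{eq:stat}.
\end{proof}

\subsection{Nowhere precipitous}

For $b<\kappa^+$ and $\alpha<\kappa$, set
$f_b(\alpha)=\min(C_b\setminus(\alpha+1))$.

\begin{Lem}\label{lem:undercut}
In $W$, let $S\subseteq E$ be stationary, and let $b<\kappa^+$. Then there is
$a<\kappa^+$ such that $\{\alpha\in S:f_a(\alpha)<f_b(\alpha)\}$ is stationary.
\end{Lem}

\begin{proof}
Take $n$, $a>b$, $\dot S$ and $p$ from Lemma~\ref{lem:pos}. The statement forced
in~\eqref{eq:pos} concerns only $N$. So $p$ forces it over $V_1$ iff $p$ forces it
over $M_n[G]$. Let $\rho,\sigma\in V$ be names for $R_a$ and $\dot S$ with respect
to the Levy collapse. Then~\eqref{eq:pos} is a statement in $M_n[G]$ with the
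parameters
\[
G,\ \kappa,\ \pi_a;\qquad L_n,\ j_n\rest a,\ j_n(\rho),\ j_n(\sigma);\qquad
\kappa_1,\ p.
\]
Apply the embedding $k$ of~\eqref{eq:k}. It fixes the first three parameters. It
sends the next four to $L_{n+1}$, $j_{n+1}\rest a$, $j_{n+1}(\rho)$ and
$j_{n+1}(\sigma)$, and it sends $\kappa_1$ to $\kappa_2$. Hence
\[
k(p)\Vdash_{L_{n+1}}\text{``some }m\in Q_a(\kappa_2)\text{ forces }
\kappa\in j(\dot S)\text{''},
\]
where $j$ now denotes the lift of $j_{n+1}$. Moreover $k(p)(\kappa^+)=p(\kappa^+)$.
So $\pi(k(p))=\pi(p)\in H$, that is, $k(p)\in L_{n+1}/H$.

Force with $L_{n+1}/H$ below $k(p)$, and pick such an $m$. Then $m\in Q_a$, so
$m^{a+1}\in Q$ by Lemma~\ref{lem:ext}. Force with $Q$ below $m^{a+1}$. The resulting
embedding satisfies $\kappa\in j(S)$. The club $j(C_b)$ end-extends $m(j(b))$, and
$j(C_a)$ end-extends $C_a\cup\{\kappa,\kappa_1+1\}$. Therefore
\[
j(f_a)(\kappa)=\kappa_1+1<\kappa_2\le j(f_b)(\kappa).
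\]
Now apply~\eqref{eq:stat}.
\end{proof}

\begin{Lem}\label{lem:small}
In $W$, no normal precipitous ideal on $\kappa$ concentrates on
$E^\kappa_{<\theta}$.
\end{Lem}

\begin{proof}
Otherwise there is a generic ultrapower $i:W\to W'$ with critical point $\kappa$,
where $W'$ is transitive and $\cf^{W'}(\kappa)<\theta$. By elementarity, $W'$ has
the same ${<}\theta$-sequences of ordinals as its inner model $L[i(U)]$. So $\kappa$
is singular in $L[i(U)]$. But $L[i(U)]\subseteq L[U]$ by Fact~\ref{facts}(4), and
$\kappa$ is regular in $L[U]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ns}(2)]
Restrictions of precipitous ideals are precipitous. So by Lemma~\ref{lem:small} it
is enough to show that empty wins $\Id(\NS_\kappa\rest S)$ for every stationary
$S\subseteq E$.

Set $b_0=0$. In round $l$, let $T$ be nonempty's last move, with $T=S$ if $l=0$. By
Lemma~\ref{lem:undercut}, empty can choose $b_{l+1}$ such that
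\[
\{\alpha\in T:\ f_{b_{l+1}}(\alpha)<f_{b_l}(\alpha)\}
\]
is stationary, and he plays this set. An $\alpha$ belonging to all his moves would
give an infinite decreasing sequence of ordinals $f_{b_l}(\alpha)$.
\end{proof}

\end{document}
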